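\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{{\bf Pr}}
\newcommand{\ex}{{\bf E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\growth}{growth}
\DeclareMathOperator{\spn}{span}

\title{A tight lower bound instance for randomly pivoted Cholesky with oversampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive sampling, also known as randomly pivoted Cholesky or QR, is the counterpart of k-means++ for low-rank approximation. It repeats a single step:
\begin{quote}
Choose an input point with probability proportional to its squared distance from the span of the points already chosen.
\end{quote}
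After $r$ steps the expected cost can be $2^r$ times that of the best $r$-dimensional subspace. How quickly extra steps repair this loss has been open. We show that after $r+m$ steps, for every $0\le m\le r$, the worst-case expected ratio is $\exp(\Theta(r/(m+1)))$. The lower bound holds with high probability, on an instance with at most $2r$ points and three nonzero coordinates per point. In particular, $(1+\delta)r$ steps give ratio $e^{\Theta(1/\delta)}$, where the best published upper bound was $r^{O(1/\delta)}$. The same construction shows that Gaussian elimination with randomized partial pivoting has growth factor $e^{\Omega(N)}$ with high probability on some $N\times N$ matrices. This is the optimal order of the exponent, and it improves the bound $e^{\Omega(N/\log N)}$ of Shah and Urschel.
\end{abstract}

\section{Introduction}

Many tasks in data analysis and scientific computing call for a low-dimensional subspace that is spanned by actual data points. The benchmark is the following problem.
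\begin{quote}
{\bf (Subspace approximation)}: Given points $x_1,\dots,x_n\in\R^d$ and an integer $r\ge1$, find a linear subspace $E$ of dimension at most $r$ that minimizes the cost $\sum_i \mathrm{dist}(x_i,E)^2$.
\end{quote}
We write $\Phi^*$ for the minimum. It is the sum of all but the $r$ largest eigenvalues of $\sum_i x_ix_i^T$. A widely used way of choosing the spanning points, called \emph{pivots}, is the following.
\begin{quote}
{\bf (Adaptive sampling)}: Let $E_j$ be the span of the first $j$ pivots, with $E_0=\{0\}$, and let $\Phi_j$ be its cost. Take $x_i$ as the next pivot with probability $\mathrm{dist}(x_i,E_j)^2/\Phi_j$. Stop if the cost is zero.
\end{quote}
When run on the Gram matrix of the points, this procedure is the randomly pivoted Cholesky algorithm, and $\Phi_j$ is the trace of its residual~\cite{cetw}. All our statements therefore apply to that algorithm as well.

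Each pivot costs a pass over the data and raises the rank of the output by one. So one would like to take only a few more than $r$ of them. Let $\rho(r,m)$ be the least number such that
\[
\ex[\Phi_{r+m}]\le\rho(r,m)\cdot\Phi^*
\]
on every instance. We determine $\ln\rho(r,m)$ up to a constant factor for all $0\le m\le r$. Throughout, we write
\[
\kappa=\frac{r}{m+1}.
\]

\subsection{Related work}
Adaptive sampling was introduced by Deshpande, Rademacher, Vempala and Wang~\cite{drvw} and by Deshpande and Vempala~\cite{dv}, who proved $\rho(r,0)\le(r+1)!$. Chen, Epperly, Tropp and Webber~\cite[Lemma~5.5]{cetw} improved this to
\begin{equation}\label{eq:doubling}
\rho(r,0)\le 2^r .
\end{equation}
Colbrook and Stepaniants~\cite{cs} report that (\ref{eq:doubling}) is an equality. Their example has $r+1$ points, so one extra pivot brings its cost to zero. For $m\ge2$, Epperly~\cite[Section~3]{epperly} proved $\rho(r,m)\le2(r+m)^{r/m}$.

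The more expensive method of volume sampling achieves the ratio $1+\kappa$~\cite{gs}. Any method that selects $k$ points and guarantees expected ratio $1+\eps$ needs $k\ge r/\eps$ (see~\cite{dv,gs,cetw}), and hence
\begin{equation}\label{eq:trivial}
\rho(r,m)\ge 3/2\qquad\text{for } m\le r .
\end{equation}
For $m=\delta r$ with a small fixed $\delta$, these results leave open whether adaptive sampling is about as good as volume sampling or loses a large power of $r$.

A related algorithm is Gaussian elimination with \emph{randomized partial pivoting}, in which the pivot row is drawn with probability proportional to the $p$-th power of the absolute value of its entry in the current column. If it factors a row permutation of $B$ as $LU$, then $\growth=\max\{\|L\|_{\max},\|U\|_{\max}/\|B\|_{\max}\}$. For every $p\in(0,\infty)$, Shah and Urschel~\cite{su} gave $N\times N$ matrices with growth $e^{\Omega(N/\log N)}$ with high probability. This is the closest earlier lower bound to ours.

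For k-means++~\cite{av} the effect of oversampling is known: with $k+m$ centers and $1\le m\le k$, the ratio is $\Theta(1+\log(k/m))$~\cite{mrs}. Brunsch and R\"oglin~\cite{br} showed that the logarithmic ratio for $k$ centers can occur with high probability. Bhattacharya, Jaiswal and Ailon~\cite{bja} obtained this in the plane, and their method is our starting point.

\subsection{Main results}

\begin{theorem}[Main Theorem]\label{thm:main}
There are absolute constants $c,C>0$ such that for all $r\ge1$ and $0\le m\le r$,
\[
\exp\Big(\frac{c\,r}{m+1}\Big)\le\rho(r,m)\le\exp\Big(\frac{C\,r}{m+1}\Big).
\]
\end{theorem}

So adaptive sampling is exponentially worse than volume sampling as a function of $\kappa$. For example, to match the ratio $r+1$ that volume sampling has with no extra pivots, $\Theta(r/\log r)$ extra pivots are necessary and sufficient. Both halves of the theorem come from statements about probabilities.

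\begin{theorem}\label{thm:lower}
There are absolute constants $c,\kappa_0>0$ with the following property. If $\kappa\ge\kappa_0$, then there is an instance with at most $2r$ points, each with at most three nonzero coordinates, such that $\Phi^*>0$ and
\[
\pr\big[\Phi_{r+m}\le e^{c\kappa}\,\Phi^*\big]\le\exp\big(-c\,r/\ln^2\kappa\big).
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
For every instance with $\Phi^*>0$, every $m\ge0$ and every $M\ge1$,
\[
\pr\big[\Phi_{r+m}\ge M\Phi^*\big]\le 8^{\,r+m+1}\,M^{-(m+1)/3}.
\]
\end{theorem}

Our instance also removes the logarithm from the bound of~\cite{su}.

\begin{theorem}\label{thm:growth}
For every $p\in(0,\infty)$ there are $c,C>0$ such that the following hold for randomized partial pivoting with exponent $p$ and all large $N$.
\begin{enumerate}
\item[(a)] Some invertible $N\times N$ matrix has $\growth\ge e^{cN}$ with probability at least $1-e^{-cN/\ln^2N}$.
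\item[(b)] Every invertible $N\times N$ matrix has $\growth\le e^{CN}$ with probability at least $1-e^{-N}$.
\end{enumerate}
\end{theorem}

All results are for exact arithmetic. We have not optimized the constants, and the instance of Theorem~\ref{thm:lower} uses coordinates of very different magnitudes.

\subsection{Our techniques}
The instance of~\cite{bja} puts its clusters at geometrically growing distances and gives them geometrically shrinking weights. The sampling process is then controlled by a linear Markov chain, taken from~\cite{br}, that tracks the covered clusters. We carry this idea over to subspaces through three observations.
\begin{itemize}
\item {\bf Observation 1}: If the coordinates live on widely separated geometric scales, each step of adaptive sampling sees only one coordinate. The algorithm then behaves like randomized partial pivoting with $p=2$.
\item {\bf Observation 2}: On a path with geometric weights, exactly one row behind the current position is uncovered, and its age is a linear Markov chain. As long as the age stays small, the path amplifies an initial error exponentially.
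\item {\bf Observation 3}: A long path eventually leaves a row uncovered for good, and all its amplification is lost. A bypass around a piece of the instance confines the loss to that piece.
\end{itemize}
The first two observations give amplification $e^{\Omega(\ell/\log\ell)}$ with $\ell$ columns. This is the order obtained in~\cite{su}, and we claim nothing new for that stage. To reach $e^{\Omega(\ell)}$ we put bypasses at all dyadic scales, in the spirit of hierarchical fault tolerance~\cite{gacs}. Finally, we take $2(m+1)$ orthogonal copies, so that $m$ extra pivots can repair fewer than half of them.

For the upper bound we compare two determinants, one of which serves as a barrier in the sense of Batson, Spielman and Srivastava~\cite{bss}. The reference weights are ridge leverage scores~\cite{am}. The way we charge each point for its accumulated sampling probability was suggested by the coverability argument of Xie et al.~\cite{xie}.

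Section~\ref{sec:instance} describes the instance, Section~\ref{sec:analysis} analyzes it, and Section~\ref{sec:upper} proves the upper bound.

\section{The Bad Instance}\label{sec:instance}

Fix $p\in(0,\infty)$ and put $\sigma=\min\{p,1\}$. For adaptive sampling only $p=2$ is needed.

Let $W$ be a matrix with linearly independent columns $W_1,\dots,W_\ell$. A \emph{run} on $W$ selects rows $s_1,\dots,s_\ell$ as follows. After $j-1$ steps, the \emph{residual} of a vector $v$ is the unique vector in $v+\spn(W_1,\dots,W_{j-1})$ that vanishes on $S=\{s_1,\dots,s_{j-1}\}$. Let $f_j\ne0$ be the residual of $W_j$. Then $s_j=i$ with probability $|f_j(i)|^p/\|f_j\|_p^p$. This is randomized partial pivoting. By the Schur complement formula,
\begin{equation}\label{eq:schur}
|f_j(i)|=\frac{|\det W[S\cup\{i\},[j]]|}{|\det W[S,[j-1]]|}\qquad(i\notin S).
\end{equation}
In particular the pivot submatrices are invertible, so residuals are well defined. We call a row \emph{covered} once it has been selected. Two facts will be used repeatedly.
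\begin{enumerate}
\item[(F1)] A row in which $W_1,\dots,W_j$ all vanish is not covered in the first $j$ steps. During these steps, every residual keeps its original entry in that row.
\item[(F2)] A vector that vanishes on all covered rows is its own residual.
\end{enumerate}

\begin{definition}
An \emph{amplifier} is a pair $\A=(W,w)$, where $W\in\R^{n\times\ell}$ has independent columns, its last column is $e_n$, and $w\in\R^n$ satisfies $\|w\|_p^p\le2$. A run on $W$ is \emph{clean} if row $n$ is not covered in the first $\ell-1$ steps. By (F2), row $n$ is then the last pivot. The \emph{gain} of a clean run is $\xi=y_\ell$, where $y$ is the solution of the covered equations of $Wy=w$. The gain of any other run is $\xi=0$.
\end{definition}

We describe amplifiers by listing the equations $Wy=w$. The columns are ordered as the unknowns are.

\medskip\noindent{\bf The path.} For an integer $t\ge1$ let $\ell=t^2+2$, $\gamma=e^{1/(pt)}$ and $\eta=e^{-t/(2p)}$. The path has the $\ell$ equations
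\[
y_1=1,\qquad y_j-\gamma y_{j-1}=0\quad(2\le j\le\ell-1),\qquad y_\ell-\eta y_{\ell-1}=0 .
\]
Every run covers all its rows, so every clean run has gain $\eta\gamma^{\ell-2}=e^{t/(2p)}$.

\medskip\noindent{\bf Doubling.} Let $\A=(W,w)$ be an amplifier, let $\delta>0$ satisfy $\delta^\sigma\le1/2$, and let $\beta\in[0,1]$. The \emph{double} of $\A$ has unknowns $y\in\R^\ell$, $y'\in\R^\ell$ and $z\in\R$, in this order, and the equations
\begin{align*}
Wy&=\delta w &&\text{(first copy)},\\
Wy'-\delta y_\ell\, w&=0 &&\text{(second copy)},\\
\delta y'_\ell&=0 &&\text{(anchor row)},\\
z-\delta^2y'_\ell&=\beta &&\text{(output row)}.
\end{align*}
The number $\beta$ is the bypass. The matrix is block triangular, so its columns are independent. The right-hand side has $p$-th power norm at most $2\delta^p+1\le2$. Hence the double is again an amplifier.

\medskip\noindent{\bf The recursion.} Let $\A_0$ be a path, and let $\A_h$ be the double of $\A_{h-1}$ with parameters $\delta_h$ and $\beta_h$. For $H\ge0$, obtain $(\hat W,\hat w)$ from $\A_H$ by appending one \emph{probe row}. This row has the entry $\omega\in(0,1)$ in the last column of $\hat W$ and zeros elsewhere, including in $\hat w$. The parameters $t,\delta_h,\beta_h,\omega$ are fixed in Section~\ref{sec:defs}, and $t$ will depend only on $p$.

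Doubling turns $n$ rows into $2n+2$ rows. So $\hat W$ has at most $K2^H$ rows, where $K=t^2+4$. By induction, each row of $(\hat W,\hat w)$ has at most three nonzero entries.

\subsection{The point set}\label{sec:points}
Let $p=2$, $b=2(m+1)$ and $\kappa\ge2K$. Take the largest $H$ with $bK2^H\le r$, so that
\begin{equation}\label{eq:H}
\frac{\kappa}{4K}<2^H\le\frac{\kappa}{2K}.
\end{equation}
Let $\ell$ now denote the number of columns of $\hat W$. For a large number $\Gamma$, a \emph{group} consists of one point for each row $i$ of $\hat W$, namely
\begin{equation}\label{eq:group}
x_i=\big(\Gamma^{\ell}\hat W_{i1},\ \Gamma^{\ell-1}\hat W_{i2},\ \dots,\ \Gamma\hat W_{i\ell},\ \hat w_i\big)\in\R^{\ell+1}.
\end{equation}
The instance consists of $b$ groups on disjoint sets of coordinates, together with $r-b\ell$ \emph{padding points}. Each padding point has length $\Gamma$ and lies on a new coordinate axis. There are at most $2r$ points in total.

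\subsection{Cost of the optimal solution}

\begin{lemma}\label{lem:opt}
$\Phi^*\le2b$.
\end{lemma}
\begin{proof}
Take the span of the padding axes and of the first $\ell$ axes of every group. It has dimension $r$ and cost $b\|\hat w\|_2^2\le2b$.
\end{proof}

\section{Analysis of adaptive sampling for our instance}\label{sec:analysis}

We begin with Observation~1.

\begin{lemma}\label{lem:scales}
Let $p=2$, and let $S$ be a sequence of $\ell$ rows that a run on $\hat W$ selects with probability $\pi(S)>0$. As $\Gamma\to\infty$, the probability that adaptive sampling on the group (\ref{eq:group}) starts with $S$ tends to $\pi(S)$. The cost of the group after these pivots tends to the squared norm of the residual of $\hat w$.
\end{lemma}
\begin{proof}
Let $B=[\hat W,\hat w]$. For a set $T$ of $j\le\ell+1$ rows, the Cauchy--Binet formula shows that the Gram determinant of the corresponding points is
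\[
\sum_{|J|=j}\Gamma^{2\sum_{l\in J}(\ell+1-l)}\det B[T,J]^2
=\Gamma^{2\sum_{l\le j}(\ell+1-l)}\big(\det B[T,[j]]^2+o(1)\big).
\]
A squared distance to a span is a ratio of two such determinants. So by (\ref{eq:schur}), after the first $j-1$ pivots of $S$, the squared distance of $x_i$ from their span is $\Gamma^{2(\ell+1-j)}(f_j(i)^2+o(1))$. Here $f_{\ell+1}$ denotes the residual of $\hat w$. The cases $j\le\ell$ give the first claim and the case $j=\ell+1$ gives the second.
\end{proof}

It remains to understand runs on amplifiers. We return to general $p$.

\subsection{Analysis of the Markov chain}

\begin{lemma}\label{lem:path}
A run on the path is clean with probability at least $1-(t^2+2)(3/4)^t-e^{1-t/2}$.
\end{lemma}
\begin{proof}
We show by induction that before step $j\le\ell-1$, the covered rows are $\{1,\dots,j\}\setminus\{i\}$ for some $i\le j$. This is true for $j=1$. If it holds at step $j$, then
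\[
f_j=\sum_{l=i}^{j}\gamma^{\,l-j}W_l ,
\]
because this vector has only two nonzero entries and both are in uncovered rows. They are $\gamma^{i-j}$ in row $i$, and $-\gamma$ in row $j+1$ (or $-\eta$, if $j=\ell-1$). So the next pivot is $i$ or $j+1$, which completes the induction.

Call $a=j+1-i$ the \emph{age} at step $j$. For $j\le\ell-2$, row $i$ is selected with probability
\[
\frac{\gamma^{p(i-j)}}{\gamma^{p(i-j)}+\gamma^p}=\frac1{1+e^{a/t}} .
\]
In that case the age returns to $1$, and otherwise it becomes $a+1$. For $a\le t$ the return probability is at least $1/(1+e)>1/4$. To exceed $t$, the age must make $t$ consecutive upward moves starting from $1$. A union bound over the starting step shows that this has probability at most $\ell(3/4)^t$.

If the age at step $\ell-1$ is at most $t$, then $|f_{\ell-1}(i)|^p\ge1/e$. Row $\ell$ is then selected at this step with probability at most $e\eta^p=e^{1-t/2}$.
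\end{proof}

\subsection{Analysis of one doubling}
Let $\A'$ be the double of $\A$, with gain $\xi'$. The first lemma says that the bypass almost always survives, whatever happens inside the two copies.

\begin{lemma}\label{lem:bypass}
There is a choice of $\beta\in[0,1]$ for which $\pr[|\xi'|<\delta]\le3\delta^\sigma$.
\end{lemma}
\begin{proof}
The anchor row and the output row vanish in all columns before that of $y'_\ell$. By (F1) they are both uncovered when this column is reached, and its residual has entries $\delta$ and $-\delta^2$ in them. So for every history, the output row is selected at this step with probability at most $\delta^{2p}/\delta^p\le\delta^\sigma$. Otherwise the run is clean.

The law of the run does not depend on $\beta$. In a clean run $\xi'=\beta+\delta^2y'_\ell$, where $y'_\ell$ is determined by the first $2\ell$ covered equations, and these do not involve $\beta$. For any fixed clean run, a uniformly random $\beta\in[0,1]$ therefore gives $|\xi'|<\delta$ with probability at most $2\delta$. By averaging, some $\beta$ satisfies $\pr[\text{clean and }|\xi'|<\delta]\le2\delta\le2\delta^\sigma$.
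\end{proof}

The second lemma says that the gains of the two copies usually multiply.

\begin{lemma}\label{lem:series}
There is a number $\alpha\in[1-4\delta^\sigma,1]$ with the following property. Let $S_1,S_2$ be clean runs of $\A$, with probabilities $\pi_1,\pi_2$ and gains $\xi_1,\xi_2$. With probability $\alpha\pi_1\pi_2$, the run of $\A'$ consists of $S_1$ in the first copy, then $S_2$ in the second copy, and then the output row. In that case $\xi'=\beta+\delta^4\xi_1\xi_2$.
\end{lemma}
\begin{proof}
The columns of $y_1,\dots,y_{\ell-1}$ are supported on the first copy. So the first $\ell-1$ steps have the same law as in $\A$. If they follow $S_1$, then the column of $y_\ell$ is its own residual by (F2). It selects the last row of the first copy with probability $\alpha_1=1/(1+\delta^p\|w\|_p^p)$.

The columns of $y'_1,\dots,y'_{\ell-1}$ are supported on the second copy, where nothing has been covered yet. By uniqueness of residuals, they also behave as in $\A$. If these steps follow $S_2$, then the column of $y'_\ell$ is its own residual. It selects the last row of the second copy with probability $\alpha_2=1/(1+\delta^p+\delta^{2p})$. The output row is then selected with certainty.

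Put $\alpha=\alpha_1\alpha_2\ge1-4\delta^p$. Solving the covered equations in order gives $y_\ell=\delta\xi_1$, then $y'_\ell=\delta y_\ell\xi_2$, and then $z=\beta+\delta^4\xi_1\xi_2$.
\end{proof}

\subsection{Definitions and inequalities}\label{sec:defs}
We now fix the parameters. Let
\begin{gather*}
\Lambda=\frac{4096}{\sigma},\qquad
\Delta_h=\frac{128}{\sigma}\cdot\frac{2^h}{(h+1)^2},\qquad
\delta_h=e^{-\Delta_h},\\
\omega=e^{-2^H\Lambda/4},\qquad
\theta=\frac{\sigma}{256(H+1)^2},\qquad
\eps_H=\exp\Big(-\frac{4\cdot2^H}{(H+1)^2}\Big).
\end{gather*}
Choose $t=t(p)$ so large that $\gamma\le2$, that $t/(2p)\ge\Lambda$, and that the failure probability in Lemma~\ref{lem:path} is at most $\delta_0^\sigma$. Choose each $\beta_h$ by Lemma~\ref{lem:bypass}. All entries of $(\hat W,\hat w)$ then have absolute value at most $2$.

We will use the following inequalities, for $0\le h\le H$:
\begin{gather}
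\sigma\Delta_h\ge16(h+1),\qquad \Delta_{h}\ge\Delta_{h+1}/2,\qquad \theta2^h\Lambda\le\sigma\Delta_h/8,\label{eq:I1}\\
\sum_{h\ge1}\frac{6\Delta_h}{2^h}\le\frac\Lambda8,\qquad \sum_{h\ge1}e^{-2(h+1)}\le\frac18,\label{eq:I2}\\
\eps_H\le e^{-16/9},\qquad 3\delta_H^\sigma=3\eps_H^{32}\le\eps_H,\qquad\omega^p\le\eps_H .\label{eq:I3}
\end{gather}
They follow from the definitions, together with $2^h\ge(h+1)^3/8$, $2^h\ge\frac49(h+1)^2$ and $\pi^2/6-1\le2/3$. In particular $\delta_h^\sigma\le1/2$, as doubling requires.

Let $\xi_h$ be the gain of $\A_h$. Call a run of $\A_h$ \emph{safe} if $|\xi_h|\ge\delta_h$. Safe runs are clean. By the choice of $t$ and Lemma~\ref{lem:bypass},
\begin{equation}\label{eq:safe}
\pr[\text{the run of $\A_h$ is not safe}]\le3\delta_h^\sigma\qquad(h\ge0).
\end{equation}
Define the \emph{loss} of a run by
\[
Y_h=\begin{cases}\max\{0,\ 2^h\Lambda-\ln|\xi_h|\}&\text{if the run is safe},\\0&\text{otherwise.}\end{cases}
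\]
Then $Y_0=0$ and $0\le Y_h\le2^h\Lambda+\Delta_h$.

\subsection{Analysis of the recursion}

\begin{lemma}\label{lem:mgf}
$\ex[e^{\theta Y_H}]\le\exp(\theta2^H\Lambda/4)$.
\end{lemma}
\begin{proof}
Let $\phi_h=\ex[e^{\theta Y_h}]\ge1$, and fix $1\le h\le H$. Call a run of $\A_h$ \emph{regular} if it has the form in Lemma~\ref{lem:series} with both $S_1$ and $S_2$ safe. By that lemma, (\ref{eq:safe}) and (\ref{eq:I1}), the probability $q_h$ of an irregular run satisfies
\[
q_h\le4\delta_h^\sigma+6\delta_{h-1}^\sigma\le10e^{-\sigma\Delta_h/2}\le e^{-\sigma\Delta_h/4}.
\]

Consider a regular run. Let $\xi',\xi''$ be the gains and $Y',Y''$ the losses of its two halves. If the run is safe, then
\[
\delta_h^4|\xi'\xi''|\le|\xi_h|+1\le(1+1/\delta_h)|\xi_h|\le|\xi_h|/\delta_h^2 ,
\]
and therefore $Y_h\le Y'+Y''+6\Delta_h$. If it is not safe, the same inequality holds because $Y_h=0$. So in all cases
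\[
e^{\theta(Y_h-6\Delta_h)}-1\le{\bf 1}_{\rm regular}\big(e^{\theta(Y'+Y'')}-1\big)+{\bf 1}_{\rm irregular}\big(e^{\theta2^h\Lambda}-1\big).
\]

We take expectations. The function $e^{\theta(Y'+Y'')}-1$ is nonnegative, and $\alpha\le1$ in Lemma~\ref{lem:series}. So the first term contributes at most its value for two independent runs of $\A_{h-1}$, which is $\phi_{h-1}^2-1$. By $e^x-1\le xe^x$ and (\ref{eq:I1}), the second term contributes at most
\[
e^{-\sigma\Delta_h/4}\cdot\theta2^h\Lambda\, e^{\sigma\Delta_h/8}\le\theta2^h\Lambda\, e^{-2(h+1)} .
\]
Since $\phi_{h-1}\ge1$, we obtain
\[
\ln\phi_h\le2\ln\phi_{h-1}+6\theta\Delta_h+\theta2^h\Lambda\,e^{-2(h+1)} .
\]
Divide by $2^h$ and sum over $h$. The lemma follows from $\phi_0=1$ and (\ref{eq:I2}).
\end{proof}

\begin{lemma}\label{lem:probe}
With probability at least $1-3\eps_H$, after a run on $\hat W$ the residual of $\hat w$ has an entry of absolute value at least $e^{2^H}$. In particular, $\hat w$ is not in the column span of $\hat W$.
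\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mgf} and Markov's inequality,
\[
\pr[Y_H\ge2^H\Lambda/2]\le\exp(-\theta2^H\Lambda/4)=\eps_H .
\]
Together with (\ref{eq:safe}) and (\ref{eq:I3}), this shows that $|\xi_H|\ge e^{2^H\Lambda/2}$ with probability at least $1-2\eps_H$.

The probe row affects only the last step. If the run has been clean up to that step, then the probe row is selected with probability at most $\omega^p\le\eps_H$. If it is not selected, the residual of $\hat w$ is $\hat w-\hat Wy$ with $y_\ell=\xi_H$. Its entry in the probe row has absolute value $\omega|\xi_H|$, which is at least $e^{2^H\Lambda/4}\ge e^{2^H}$ on the event above. The last claim holds because $3\eps_H<1$.
\end{proof}

We can now prove the two lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Use the instance of Section~\ref{sec:points}. By Lemma~\ref{lem:probe} every group has rank $\ell+1$. So the instance has rank $r+b$. Hence $\Phi^*>0$, and the algorithm makes all $r+m$ steps.

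The groups and the padding points lie in mutually orthogonal subspaces. A pivot in one of them does not change the distances in the others. Given that the next pivot falls in a certain group, it has the law of adaptive sampling on that group alone. We may therefore generate an independent complete execution for each group in advance, and reveal its next pivot whenever the algorithm chooses that group.

Call a group \emph{good} if its own execution has cost at least $e^{2^H}$ after $\ell$ pivots. By Lemmas~\ref{lem:scales} and~\ref{lem:probe}, if $\Gamma$ is large enough then each group fails to be good with probability at most $4\eps_H$. So the probability that at least $b/4$ groups are not good is at most
\[
2^b(4\eps_H)^{b/4}=(2\sqrt2)^b\exp\Big(-\frac{b\,2^H}{(H+1)^2}\Big)\le\exp\big(-c\,r/\ln^2\kappa\big).
\]
The last step uses (\ref{eq:H}) and holds for large $\kappa_0$ and small $c$.

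Assume that more than $3b/4$ groups are good. We claim that $\Phi_{r+m}\ge(b/4)e^{2^H}$. There are two cases.

Suppose first that some group receives fewer than $\ell$ pivots, or that some padding point is not selected. Then the cost is at least $\Gamma^2\min\{1,s^2\}$, where $s>0$ is the least singular value of $\hat W$. This proves the claim for large $\Gamma$.

Otherwise, the padding points and the first $\ell$ pivots of all groups account for exactly $r$ pivots. So only $m$ groups receive a further pivot. At least $3b/4-m\ge b/4$ good groups then have exactly $\ell$ pivots, and the claim follows again.

By Lemma~\ref{lem:opt} and (\ref{eq:H}), $\Phi_{r+m}/\Phi^*\ge\frac18e^{\kappa/(4K)}$. This exceeds $e^{c\kappa}$ for large $\kappa_0$ and small $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
(a) Take the largest $H$ with $K2^H\le N$. Pad $[\hat W,\hat w]$ with zero rows to height $N$. Its columns are independent by Lemma~\ref{lem:probe}, so we can append standard basis vectors to obtain an invertible matrix $B$ with $\|B\|_{\max}\le2$. The first $\ell$ steps of elimination are a run on $\hat W$. The nonzero entries of the residual of $\hat w$ are then of the form $L_{i,\ell+1}U_{\ell+1,\ell+1}$. So $2\cdot\growth^2\ge e^{2^H}$ with probability at least $1-3\eps_H$. Since $2^H>N/(2K)$, part (a) follows.

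(b) Let $v^{(j)}$ be the residual of a column $v$ of $B$ after $j$ steps. Then
\[
v^{(j)}=v^{(j-1)}-\frac{v^{(j-1)}(s_j)}{f_j(s_j)}\,f_j .
\]
Given the past, the $p$-th power norm of the subtracted vector has expectation at most $\|v^{(j-1)}\|_p^p$. Hence $\ex\|v^{(j)}\|_p^p\le2^{(p+1)j}N\|B\|_{\max}^p$. Every entry of $U$ is an entry of one of these $N^2$ vectors with $j<N$. Column $j$ of $L$ is a permutation of $f_j/f_j(s_j)$, whose $p$-th power norm has expectation at most $N$. So $\ex[\growth^p]\le N^2+N^32^{(p+1)N}$, and Markov's inequality gives (b).
\end{proof}

\section{A matching upper bound}\label{sec:upper}

Fix an instance with $\Phi^*>0$ and a number $M\ge1$. Let $\Sigma=\sum_ix_ix_i^T$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Let $V_j=E_j^\perp$, and let $P_j$ be the orthogonal projection onto $V_j$. The pivot that follows the first $j$ pivots has the law $\nu_j(i)=\|P_jx_i\|^2/\Phi_j$.

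\subsection{Definitions and inequalities}
Let $G$ be a symmetric matrix that is positive definite on a subspace $V$ with orthogonal projection $P$. Write $G_V$ for the compression of $G$ to $V$, and $\det_VG$ for the determinant of $G_V$. This determinant is $1$ if $V=\{0\}$. For $V\neq\{0\}$ put
\[
Q(x;G,V)=(Px)^TG_V^{-1}(Px)=\max_{0\ne v\in V}\frac{\langle x,v\rangle^2}{v^TGv}.
\]
The second expression shows that $Q$ is nonincreasing in $G$ and nondecreasing in $V$. If $Px\ne0$, then Cramer's rule, in an orthonormal basis of $V$ that contains $Px/\|Px\|$, gives
\begin{equation}\label{eq:cramer}
{\det}_{V\cap x^\perp}G={\det}_VG\cdot\frac{Q(x;G,V)}{\|Px\|^2}.
\end{equation}

Define
\[
u=\frac r{M\Phi^*},\qquad F=I+Mu\Sigma,\qquad \mu_i=x_i^TF^{-1}x_i .
\]
Splitting the eigenvalues at index $r$, we get
\begin{equation}\label{eq:mu}
\sum_i\mu_i=\sum_l\frac{\lambda_l}{1+r\lambda_l/\Phi^*}\le r\cdot\frac{\Phi^*}{r}+\Phi^*=2\Phi^* .
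\end{equation}

For the analysis we give each point a \emph{charge} $a_j(i)\ge0$, starting from $a_0(i)=0$. Let
\[
G_j=I+\sum_i\big(u-a_j(i)\big)x_ix_i^T,\qquad Q_j(i)=Q(x_i;G_j,V_j).
\]
As long as $\Phi_j>0$, set
\begin{equation}\label{eq:charge}
a_{j+1}(i)=a_j(i)+\frac{\nu_j(i)}{2Q_j(i)} .
\end{equation}
Here and below, terms with $\nu_j(i)=0$ are taken to be zero. Note that $a_{j+1}$ and $G_{j+1}$ are determined by the first $j$ pivots, and that $G_{j+1}\preceq G_j\preceq F$. Some coefficients $u-a_j(i)$ may become negative. The next lemma shows that the definitions make sense nevertheless.

\begin{lemma}\label{lem:barrier}
If $\Phi_j>0$, then $G_j$ and $G_{j+1}$ are positive definite on $V_j$, and $\det_{V_j}G_{j+1}\ge\frac12\det_{V_j}G_j$.
\end{lemma}
\begin{proof}
The matrix $G_0$ is positive definite. Suppose that $G_j$ is positive definite on $V_j$, and let $G$ be its compression to $V_j$. By (\ref{eq:charge}), the compression of $G_{j+1}$ is $G^{1/2}(I-Z)G^{1/2}$, where $Z$ is positive semidefinite with trace
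\[
\sum_i\frac{\nu_j(i)}{2Q_j(i)}\,Q_j(i)=\frac12 .
\]
So $I-Z$ is positive definite, and $\det(I-Z)\ge1/2$. Since $V_{j+1}\subseteq V_j$, the induction continues.
\end{proof}

\subsection{Analysis of the potential}
If $x_i$ is the pivot drawn from $\nu_j$, let $T_j=\min\{1,\mu_i/Q_j(i)\}$. We first show that the product of these numbers is never very small.

\begin{lemma}\label{lem:product}
If the algorithm makes $k$ steps, then $\prod_{j<k}T_j\ge2^{-k}(eM)^{-r}$.
\end{lemma}
\begin{proof}
Let $\Psi_j=\det_{V_j}F/\det_{V_j}G_j$. Then $\Psi_j\ge1$, because $G_j\preceq F$. Also
\[
\Psi_0=\prod_l\frac{1+Mu\lambda_l}{1+u\lambda_l}\le M^re^{Mu\Phi^*}=(eM)^r .
\]
If $x_i$ is the next pivot, then (\ref{eq:cramer}) and Lemma~\ref{lem:barrier} give
\[
\Psi_{j+1}=\frac{\det_{V_j}F}{\det_{V_j}G_{j+1}}\cdot\frac{Q(x_i;F,V_j)}{Q(x_i;G_{j+1},V_j)}\le2\Psi_j\,\frac{Q(x_i;F,V_j)}{Q(x_i;G_{j+1},V_j)} .
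\]
The last fraction is at most $1$. Its numerator is at most $\mu_i$, and its denominator is at least $Q_j(i)$. So $\Psi_{j+1}\le2T_j\Psi_j$, and the lemma follows.
\end{proof}

Next we show that $T_j$ tends to be small while the cost is large. Define
\[
\zeta_j=\sum_i\mu_i\,\frac{a_{j+1}(i)-a_j(i)}{(1+a_{j+1}(i)/u)^2},\qquad R_j=\frac1M+(18\zeta_j)^{1/3}.
\]
Both are determined by the first $j$ pivots. The charges are nondecreasing. So by (\ref{eq:mu}), on every execution,
\begin{equation}\label{eq:zeta}
\sum_j\zeta_j\le\sum_i\mu_i\int_0^\infty\frac{da}{(1+a/u)^2}\le2u\Phi^*=\frac{2r}{M}.
\end{equation}

\begin{lemma}\label{lem:step}
Condition on the first $j$ pivots, and suppose that $\Phi_j\ge M\Phi^*$. Then $\ex[T_j^{1/3}]\le R_j$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_{r'}\in V_j$ be orthonormal eigenvectors for the $r'=\min\{r,\dim V_j\}$ largest eigenvalues of the compression of $\Sigma$ to $V_j$. Put
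\[
\nu'(i)=\frac1{\Phi_j}\sum_{l\le r'}\langle x_i,v_l\rangle^2\le\nu_j(i).
\]
By interlacing, the other eigenvalues of the compression sum to at most $\Phi^*$. Hence $\sum_i(\nu_j(i)-\nu'(i))\le\Phi^*/\Phi_j\le1/M$. Since $T_j\le1$, this part of the law contributes at most $1/M$ to the expectation.

Write $g_i=1+a_{j+1}(i)/u$. By Lemma~\ref{lem:barrier} we have $v_l^TG_{j+1}v_l>0$, that is,
\[
\sum_ia_{j+1}(i)\langle x_i,v_l\rangle^2<1+u\sum_i\langle x_i,v_l\rangle^2 .
\]
Sum over $l$ and divide by $u\Phi_j$, which is at least $r$. This gives $\sum_i\nu'(i)a_{j+1}(i)/u\le2$, and so $\sum_i\nu'(i)g_i\le3$. By H\"older's inequality and (\ref{eq:charge}),
\[
\sum_i\nu'(i)\Big(\frac{\mu_i}{Q_j(i)}\Big)^{1/3}
\le\Big(\sum_i\frac{\nu_j(i)\mu_i}{Q_j(i)g_i^2}\Big)^{1/3}\Big(\sum_i\nu'(i)g_i\Big)^{2/3}
\le(2\zeta_j)^{1/3}\,3^{2/3}=(18\zeta_j)^{1/3}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
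Let $k=r+m+1$, and let $\mathcal E$ be the event $\Phi_{k-1}\ge M\Phi^*$. The cost never increases, so $\mathcal E$ is the event that $\Phi_j\ge M\Phi^*$ for all $j<k$. Applying Lemma~\ref{lem:step} for $j=k-1,\dots,0$ in turn gives
\[
\ex\Big[{\bf 1}_{\mathcal E}\prod_{j<k}\frac{T_j^{1/3}}{R_j}\Big]\le1 .
\]
On $\mathcal E$, the inequality of arithmetic and geometric means, the concavity of the cube root and (\ref{eq:zeta}) give
\[
\prod_{j<k}R_j\le\Big(\frac1M+\Big(\frac{36r}{kM}\Big)^{1/3}\Big)^k\le(1+36^{1/3})^kM^{-k/3}.
\]
Combining this with Lemma~\ref{lem:product} and $r\le k$, we get
\[
\pr[\mathcal E]\le\big(2^k(eM)^r\big)^{1/3}(1+36^{1/3})^kM^{-k/3}
\le\big((2e)^{1/3}(1+36^{1/3})\big)^kM^{-(k-r)/3}.
\]
Finally, $(2e)^{1/3}(1+36^{1/3})<8$.
\end{proof}

It remains to pass from probabilities to expectations.

\begin{proof}[Proof of the main theorem]
We start with the upper bound. If $\Phi^*=0$, the cost is zero after at most $r$ pivots, so assume $\Phi^*>0$. If $m\le4$, then (\ref{eq:doubling}) gives $\rho(r,m)\le2^r\le32^\kappa$. If $m\ge5$, let $M_0=512^{1+\kappa}$. For $M\ge M_0$, Theorem~\ref{thm:upper} gives
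\[
\pr[\Phi_{r+m}\ge M\Phi^*]\le(M_0/M)^{(m+1)/3}\le(M_0/M)^2 .
\]
Integrating over $M$ gives $\rho(r,m)\le2M_0$. Since $m\le r$ implies $\kappa\ge1/2$, in both cases $\rho(r,m)\le e^{21\kappa}$.

For the lower bound, note that $r\ge\kappa$. So Theorem~\ref{thm:lower} gives $\rho(r,m)\ge\frac12e^{c\kappa}\ge e^{c\kappa/2}$ once $\kappa$ exceeds an absolute constant $\kappa_1$. For $\kappa\le\kappa_1$, inequality (\ref{eq:trivial}) gives $\rho(r,m)\ge(3/2)^{\kappa/\kappa_1}$.
\end{proof}

\end{document}
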